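# Rank and Border Rank of Nets of Quadrics

Claude

*Autonomous unpublished manuscript*

## §0. Introduction.

Comon asked whether a symmetric tensor always has a shortest decomposition with symmetric summands (see [CGLM]). Buczyński, Ginensky and Landsberg [BGL] extended the question to border rank and to partially symmetric tensors.

The basic partially symmetric tensor is a system of $a$ quadrics in $n$ variables, that is, a symmetric bilinear map $T:H\times H\to U$ of complex vector spaces with $\dim H=n$ and $\dim U=a$. Its rank $\operatorname{rk}T$ is the least $r$ such that
$$T(h,h')=\sum_{i=1}^r p_i(h)\,q_i(h')\,v_i,\qquad p_i,q_i\in H^*,\quad v_i\in U .$$
Its partially symmetric rank $\operatorname{srk}T$ is the least $r$ for which this is possible with $q_i=p_i$. The border ranks $\underline{\operatorname{rk}}\,T$ and $\underline{\operatorname{srk}}\,T$ are defined by allowing limits of such sums. The problem is whether $\operatorname{rk}=\operatorname{srk}$ and whether $\underline{\operatorname{rk}}=\underline{\operatorname{srk}}$.

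For pencils ($a=2$) both equalities hold. The first is proved in [BL]. The second holds because a general pencil is diagonalizable, so both border ranks equal the number of essential variables.

For nets ($a=3$) the two border ranks agree when $\underline{\operatorname{rk}}\,T\le5$, by the equations of Cartwright, Erman and Oeding [CEO]. They also agree for a general net in an even number of variables, by the work of Ottaviani [O]. We show that both equalities nevertheless fail for nets, and that the difference is unbounded.

**Theorem 0.1.**

1. *For every $n\ge 11$ there is a net of quadrics $T$ in $n$ variables, with rational coefficients, such that*
$$\underline{\operatorname{rk}}\,T=\operatorname{rk}T=n+2,\qquad \underline{\operatorname{srk}}\,T=\operatorname{srk}T=n+3 .$$
2. *For every $j\ge2$ and every $n\ge(7j^2-3j)/2$ there is a net of quadrics $T$ in $n$ variables, with rational coefficients, such that*
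$$\operatorname{rk}T\le n+j,\qquad \underline{\operatorname{srk}}\,T\ge n+2j-1 .$$

None of the four ranks changes if we enlarge $U$ or add unused variables. This gives the following.

**Corollary 0.2.** *Each of the equalities $\operatorname{rk}=\operatorname{srk}$ and $\underline{\operatorname{rk}}=\underline{\operatorname{srk}}$ holds on $\mathbb C^a\otimes S^2\mathbb C^n$ for all $n$ if and only if $a\le2$.*

*Moreover, let $13\le r\le n+2$. Then the $r$-th secant variety of $\mathbb P^2\times\mathbb P^{n-1}$, embedded by $\mathcal O(1,2)$, is strictly smaller than the intersection of $\mathbb P(\mathbb C^3\otimes S^2\mathbb C^n)$ with the $r$-th secant variety of the Segre variety $\mathbb P^2\times\mathbb P^{n-1}\times\mathbb P^{n-1}$.*

For the rank of fully symmetric tensors, counterexamples go back to Shitov [S]. Lovitz [L] found one of format $27\times27\times27$ and reviews the earlier ones. These tensors have many slices, and the results do not concern border rank. For the fully symmetric border rank problem, which we do not treat, see [MV]. Our smallest example has format $3\times11\times11$ and is written down in §1. We do not know whether $11$ is the least possible number of variables.

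We use Barth's construction [B] of a vector bundle on $\mathbb P^2$ from a net of quadrics. Its relation to secant varieties was found in [O], where sums of $n+1$ symmetric terms are matched with bundles $E$ such that $H^0(E(1))\ne0$. Our bundles acquire their first section in degree $j\ge2$. A parity argument shows that most zeros of this section must occur in any short symmetric approximation, whereas a nonsymmetric decomposition can omit more of them.

The nets and their bundles are constructed in §1. Three lemmas of symplectic algebra are collected in §2, and §3 contains the lower bounds.

## §1. A vector bundle description of some nets.

From now on $\dim U=3$. We fix a volume form $[\cdot,\cdot,\cdot]$ on $U$. We write $\mathbb P^2$ for the space of lines in $U$ and $S_d$ for the space of forms of degree $d$ on $U$, with $S_d=0$ for $d<0$.

A bilinear map $T:H\times H\to U$ defines a bilinear form on $U\otimes H$ by
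$$\Omega_T(u\otimes h,\ u'\otimes h')=[u,u',T(h,h')] .$$
Suppose that $T$ is symmetric. Then $\Omega_T$ is skew-symmetric, so $W_T=(U\otimes H)/\operatorname{Ker}\Omega_T$ is a symplectic space. As in [B] we obtain a complex
$$H\otimes\mathcal O(-1)\longrightarrow W_T\otimes\mathcal O\longrightarrow H^*\otimes\mathcal O(1)\tag{1.1}$$
on $\mathbb P^2$. At the point $[x]$ the first map sends $h$ to the class of $x\otimes h$, and the second map is its transpose. If the first map is injective at every point, then (1.1) is a monad. Its cohomology is then a symplectic vector bundle with $c_1=0$ and $c_2=n$.

Fix $j\ge2$ and $n\ge(7j^2-3j)/2$, and put $N=n+j^2$. Thus $N\ge\binom{3j}{2}=\dim S_{3j-2}$. Choose vectors $u_1,\dots,u_N\in U$ that define a set $\Gamma\subset\mathbb P^2$ of $N$ distinct points, and choose scalars $\gamma_1,\dots,\gamma_N$, subject to three conditions.

- $(G_1)$ No curve of degree $3j-2$ contains $\Gamma$.
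- $(G_2)$ A nonzero form of degree $j-2$ vanishes at fewer than $\binom j2=\dim S_{j-2}$ points of $\Gamma$.
- $(G_3)$ All $\gamma_i$ are nonzero, and $\sum_i\gamma_if(u_i)=0$ for all $f\in S_{2j-3}$.

Such data exist over $\mathbb Q$. Indeed, general points satisfy $(G_1)$ and $(G_2)$. By $(G_1)$, no $N-1$ of the points lie on a curve of degree $2j-3$. Hence evaluation at any $u_i$, as a functional on $S_{2j-3}$, is a combination of the other evaluations. A general relation among the evaluations therefore satisfies $(G_3)$.

For $d\le 3j-2$ we regard $S_d$ as a subspace of $\mathbb C^N$ by evaluating at $u_1,\dots,u_N$. We give $\mathbb C^N$ the nondegenerate form $\langle a,b\rangle=\sum\gamma_ia_ib_i$ and denote its standard basis by $e_1,\dots,e_N$. Put $\widehat H=S_{j-1}^{\perp}$. By $(G_3)$ we have $S_{j-2}\subset\widehat H$, and $e_i\notin\widehat H$ for all $i$. Define
$$H=\widehat H/S_{j-2},\qquad T(a,b)=\sum_{i=1}^N\gamma_i\,a_ib_i\,u_i\quad(a,b\in\widehat H).\tag{1.2}$$
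If $a\in S_{j-2}$, $b\in\widehat H$ and $\ell\in S_1$, then $\ell(T(a,b))=\langle\ell a,b\rangle=0$. So $T$ is a well defined net on $H$, and
$$\dim H=N-\tbinom{j+1}2-\tbinom j2=n .$$

**Example.** Let $j=2$, and let the $u_i$ be the fifteen triples of nonnegative integers with sum $4$. These are the standard interpolation nodes for quartics, so $(G_1)$ holds, and $(G_2)$ is trivial. Put $\gamma_i=-4$ for the three triples with no zero entry and $\gamma_i=1$ for the other twelve. The vector $\sum\gamma_iu_i$ has equal coordinates with sum zero, so $(G_3)$ holds. We obtain a net on the $11$-dimensional space
$$H=\Big\{a\in\mathbb C^{15}\ \Big|\ \sum\gamma_ia_iu_i=0\Big\}\Big/\,\mathbb C\,(1,\dots,1).$$
We shall see that it has rank $13$ and partially symmetric border rank $14$.

In the rest of the paper $T$ denotes the net (1.2).

**Lemma 1.1.** *We have $\operatorname{rk}T\le n+j$ and $\operatorname{srk}T\le n+\binom{j+1}2$.*

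*Proof.* Choose disjoint sets $Z_1,Z_2$ of $\binom j2$ indices each. By $(G_2)$, every $h\in H$ has a unique representative $\lambda_k(h)\in\widehat H$ that vanishes on $Z_k$, and $\lambda_k$ is linear. In the expression
$$T(h,h')=\sum_i\gamma_i\,\lambda_1(h)_i\,\lambda_2(h')_i\,u_i$$
only the $N-j(j-1)=n+j$ indices outside $Z_1\cup Z_2$ contribute. Using $\lambda_1$ in both arguments gives a symmetric expression with $N-\binom j2=n+\binom{j+1}2$ terms. $\square$

**Lemma 1.2.** *We have $\dim W_T=2n+2$, and (1.1) is a monad. Its cohomology $E$ has rank $2$, and there is a section $s\in H^0(E(j))$ whose zero scheme is the reduced set $\Gamma$.*

*Proof.* Consider the symplectic space
$$P=\bigoplus_{i=1}^N U/\mathbb Cu_i,\qquad \omega(w,w')=\sum_i\gamma_i[w_i,w_i',u_i],$$
and the map $\iota:U\otimes\mathbb C^N\to P$ given by $\iota(u\otimes a)=(a_iu)_i$. On $U\otimes\widehat H$ the form $\iota^*\omega$ is the pull-back of $\Omega_T$. Put
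$$I=\iota(U\otimes S_{j-2})\ \subset\ J=\iota(U\otimes\widehat H).$$
We view $G\in U\otimes S_{j-2}$ as a polynomial map $U\to U$, so that $\iota(G)=(G(u_i))_i$.

We first compute $J^\perp$. A vector $w\in P$ lies in $J^\perp$ if and only if $([u,w_i,u_i])_i\in\widehat H^\perp=S_{j-1}$ for every $u\in U$. This means that there is a polynomial map $\Phi:U\to U^*$, homogeneous of degree $j-1$, with
$$\Phi(u_i)=[\,\cdot\,,w_i,u_i]\quad\text{for all }i.$$
By $(G_1)$ the map $\Phi$ is unique. The form $\Phi(y)(y)$ of degree $j$ vanishes on $\Gamma$, hence identically. Conversely, every $\Phi$ with $\Phi(y)(y)=0$ arises from a unique $w$. Therefore
$$J^\perp\simeq\operatorname{Ker}(U^*\otimes S_{j-1}\to S_j),\qquad \dim J^\perp=3\tbinom{j+1}2-\tbinom{j+2}2=j^2-1 .$$
By exactness of the Koszul complex, the elements of this kernel are the maps $\Phi(y)=[\,\cdot\,,G(y),y]$ with $G\in U\otimes S_{j-2}$. Thus $J^\perp=I$. It follows that $W_T=J/I=I^\perp/I$, which has dimension $2N-2(j^2-1)=2n+2$.

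**Claim 1.** *Let $0\ne x\in U$ and $a\in\mathbb C^N$ satisfy $\iota(x\otimes a)\in I$. If $[x]\notin\Gamma$, then $a\in S_{j-2}$. If $[x]=[u_i]$, then $a\in S_{j-2}+\mathbb Ce_i$.*

*Proof of Claim 1.* Write $\iota(x\otimes a)=\iota(G)$ with $G\in U\otimes S_{j-2}$. The form $[x,G(y),y]$ has degree $j-1$ in $y$ and vanishes on $\Gamma$, so it is zero. In coordinates with $x=(1,0,0)$ this reads $G_2y_3=G_3y_2$. Hence $G(y)=f(y)x+f'(y)y$ with $f\in S_{j-2}$ and $f'\in S_{j-3}$. We get $(a_k-f(u_k))x\in\mathbb Cu_k$ for all $k$. So $a_k=f(u_k)$ whenever $[u_k]\neq[x]$. $\square$

Since $e_i\notin\widehat H$, Claim 1 shows that the first map of (1.1) is injective at every point. So $E$ is a vector bundle of rank $2$.

To construct $s$, put
$$V_x=\{f\in S_{j-1}\mid f(x)=0\}^\perp\subset\mathbb C^N .$$
These spaces form a subbundle $\mathcal V$ of $\mathbb C^N\otimes\mathcal O$ containing $\widehat H\otimes\mathcal O$. The line $V_x/\widehat H\subset S_{j-1}^*$ is spanned by evaluation at $x$, so $\mathcal V/(\widehat H\otimes\mathcal O)\simeq\mathcal O(1-j)$.

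For $a\in V_x$ and $G\in U\otimes S_{j-2}$ we have
$$\omega(\iota(x\otimes a),\iota(G))=\big\langle a,\ [x,G(y),y]\big\rangle=0,$$
because the form $[x,G(y),y]$ vanishes at $y=x$. Hence $\iota(x\otimes a)\in I^\perp=J$. This vector is also orthogonal to $\iota(x\otimes\widehat H)$. We obtain a map $\mathcal V(-1)\to E$ that kills $\widehat H\otimes\mathcal O(-1)$, and thus a map $s:\mathcal O(-j)\to E$.

The section $s$ vanishes at $[x]$ if and only if $\iota(x\otimes a)\in I$ for some $a\in V_x\setminus\widehat H$. By Claim 1 this forces $[x]\in\Gamma$. For $x=u_i$ it does happen, with $a=e_i$. So the zero set of $s$ is $\Gamma$. The zero scheme has length $c_2(E(j))=n+j^2=N$, hence it is reduced. $\square$

**Corollary 1.3.** *For $m\le2j-2$ we have $H^0(E(m))=S_{m-j}\cdot s$.*

*Proof.* Apply $(G_1)$ to the exact sequence $0\to\mathcal O(m-j)\to E(m)\to\mathcal I_\Gamma(m+j)\to0$. $\square$

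## §2. Symplectic lemmas.

Put $R=\mathbb C[[t]]$ and $K=\mathbb C((t))$. The first lemma will allow us to pass to the limit in a family of monads.

**Lemma 2.1.** *Let $\Omega$ be a skew-symmetric form on a finite-dimensional complex space $Y$, and let $(P,\omega)$ be a symplectic space over $K$. Let $\iota:Y\otimes R\to P$ be an $R$-linear map such that $\iota^*\omega$ takes values in $R$ and is congruent to $\Omega$ modulo $t^2$.*

*Then there is a self-dual $R$-lattice $\Lambda\subset P$, containing the image of $\iota$, such that the induced map $Y\to\Lambda/t\Lambda$ has kernel $\operatorname{Ker}\Omega$.*

*Proof.* Write $Y=W\oplus\operatorname{Ker}\Omega$. The form $\iota^*\omega$ is unimodular on $W_R=W\otimes R$, so there is an orthogonal decomposition $Y\otimes R=W_R\oplus Q$. Modulo $t^2$ the module $Q$ coincides with $\operatorname{Ker}\Omega\otimes R/t^2$. Hence $\omega(\iota Q,\iota Q)\subset t^2R$.

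Let $P'$ be the orthogonal complement of $\iota(W_R)$ in $P$. It is symplectic and contains $t^{-1}\iota Q$, on which $\omega$ takes values in $R$. Add to $t^{-1}\iota Q$ any lattice of $P'$ multiplied by a high power of $t$. This gives a lattice on which $\omega$ still takes values in $R$.

This lattice is an orthogonal sum of planes $Rx_k\oplus Ry_k$ with $\omega(x_k,y_k)=t^{a_k}$ and $a_k\ge0$. Replacing $x_k$ by $t^{-a_k}x_k$, we obtain a self-dual lattice $\Lambda'\subset P'$ with $\iota Q\subset t\Lambda'$. Take $\Lambda=\iota(W_R)\oplus\Lambda'$. $\square$

**Lemma 2.2.** *Let $F$ and $W'$ be symplectic spaces of dimensions $2$ and $2m-2$ over a field, where $m\geq 2$. Let $L\subset F\oplus W'$ be Lagrangian, let $\sigma$ generate $\wedge^mL$, and let $\sigma'$ be the component of $\sigma$ in $F\otimes\wedge^{m-1}W'$. If $\sigma'\in\ell\otimes\wedge^{m-1}W'$ for a line $\ell\subset F$, then $\sigma=\sigma'$ and $L=\ell\oplus L'$ with $L'$ Lagrangian in $W'$.*

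*Proof.* Since $L=L^\perp$, the projection of $L$ to $F$ is the orthogonal complement of $L\cap F$ in $F$.

Suppose that $L\cap F=0$. Then $L$ projects onto $F$ and injects into $W'$. So it has a basis $f_1+w_1,\ f_2+w_2,\ w_3,\dots,w_m$, where $f_1,f_2$ is a basis of $F$ and $w_1,\dots,w_m$ are independent. Up to a nonzero factor,
$$\sigma'=f_1\otimes(w_2\wedge w_3\wedge\dots\wedge w_m)-f_2\otimes(w_1\wedge w_3\wedge\dots\wedge w_m).$$
This contradicts the hypothesis.

Hence the isotropic space $L\cap F$ is a line, and it equals the projection of $L$ to $F$. Therefore $L=(L\cap F)\oplus L'$. It follows that $\sigma=\sigma'$ and $L\cap F=\ell$. $\square$

The last lemma provides the obstruction. It is a deformation invariance of parity, similar in spirit to that of the invariant of Atiyah and Rees [AR]. Its topological counterpart is that the Hopf map $S^3\to\mathbb P^1$ remains essential in every complex Lagrangian Grassmannian.

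**Lemma 2.3.** *Let $A$ be a regular local ring of dimension $3$, and let $B=A/tA$ be regular of dimension $2$. Let $F$ be a free symplectic $A$-module, and let $\mathcal L$ be a Lagrangian subbundle of $F$ over the punctured spectrum of $A$. Let $M\subset F/tF$ be the module of sections of the restriction of $\mathcal L$ to the punctured spectrum of $B$.*

*Then the map $F/tF\to M^*=\operatorname{Hom}_B(M,B)$ defined by the symplectic form has a cokernel of even length.*

*Proof.* Let $L\subset F$ be the module of sections of $\mathcal L$, and put $L^*=\operatorname{Hom}_A(L,A)$. Since $\mathcal L$ is Lagrangian, there are exact sequences
$$0\to L\to F\to L^*\to C\to0,\qquad 0\to M\to F/tF\to M^*\to C_0\to0$$
with $C$ and $C_0$ of finite length. In particular $L$ and $M$ are reflexive. So $L$ has projective dimension at most $1$ over $A$, and $M$ is free over $B$.

The element $t$ is a nonzerodivisor on $L$, $F$ and $L^*$. Hence the complex
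$$L/tL\longrightarrow F/tF\longrightarrow L^*/tL^*\tag{2.1}$$
has cohomology modules $0$, $\operatorname{Ker}(t:C\to C)$ and $C/tC$. The alternating sum of their lengths is zero. We also see that $L/tL$ is a submodule of $M$. The quotient $D$ has finite length, because the two modules agree on the punctured spectrum.

Since $M$ is free and $B$ has depth $2$, we have
$$\operatorname{Hom}_A(L,B)=\operatorname{Hom}_B(L/tL,B)=M^*,$$
$$\operatorname{Ext}^1_A(L,B)=\operatorname{Ext}^1_B(L/tL,B)=\operatorname{Ext}^2_B(D,B).$$
The module $G=\operatorname{Ext}^1_A(L,A)$ has finite length, and $\operatorname{Ext}^2_A(L,A)=0$. Applying $\operatorname{Hom}_A(L,-)$ to $0\to A\xrightarrow{t}A\to B\to0$ gives the exact sequence
$$0\to L^*/tL^*\to M^*\to G\xrightarrow{\ t\ }G\to\operatorname{Ext}^2_B(D,B)\to0 .$$
Let $D'$ be the cokernel of $L^*/tL^*\to M^*$. The kernel and the cokernel of $t$ on $G$ have equal length. By local duality, $\operatorname{Ext}^2_B(D,B)$ has the same length as $D$. Thus $\operatorname{length}D'=\operatorname{length}D$.

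Now (2.1) is a subcomplex of $M\to F/tF\to M^*$, with quotient complex $D\to0\to D'$. Taking alternating sums of the lengths of cohomology, we find
$$\operatorname{length}C_0=\operatorname{length}D+\operatorname{length}D'=2\operatorname{length}D.\qquad\square$$

## §3. Proof of Theorem 0.1.

We keep the net $T$, the bundle $E$ and the section $s$ of §1. We use the following standard consequence of curve selection. A point in the closure of the image of a polynomial map between affine spaces is the value at $t=0$ of the image of a $K$-point, and this image has coordinates in $R$.

**I. The bound $\underline{\operatorname{srk}}\,T\ge n+2j-1$.**

Put $m=2j-2$ and $r=n+m$, and assume that $\underline{\operatorname{srk}}\,T\le r$. Then there are $p_i\in H^*\otimes K$ and $v_i\in U_K=U\otimes K$ such that
$$T_t=\sum_{i=1}^rp_i\otimes p_i\otimes v_i$$
has coefficients in $R$ and reduces to $T$. After substituting $t^2$ for $t$, we have $T_t\equiv T$ modulo $t^2$. We may assume that every $v_i$ is nonzero, since a zero summand can be written with $p_i=0$.

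Consider the symplectic $K$-space
$$P=\bigoplus_{i=1}^rU_K/Kv_i,\qquad\omega(w,w')=\sum_i[w_i,w_i',v_i],\tag{3.1}$$
and the map $\iota_p:U\otimes H\otimes R\to P$ given by $\iota_p(u\otimes h)=(p_i(h)u)_i$. Then $\iota_p^*\omega=\Omega_{T_t}$. Lemma 2.1 provides a self-dual lattice $\Lambda\subset P$ containing the image of $\iota_p$, together with an orthogonal decomposition
$$\Lambda/t\Lambda=W_T\oplus W',\qquad\dim W'=2r-(2n+2)=2m-2 .$$

On $X=\mathbb P^2_R$ the map $\iota_p$ and its transpose define a complex
$$H\otimes\mathcal O_X(-1)\longrightarrow\Lambda\otimes\mathcal O_X\longrightarrow H^*\otimes\mathcal O_X(1).\tag{3.2}$$
On the special fiber this is the direct sum of (1.1) and $W'\otimes\mathcal O$. All closed points of $X$ lie on the special fiber, so (3.2) is a monad. Its cohomology is a symplectic bundle $\mathcal E$ of rank $2m$, with special fiber
$$\mathcal E_0=E\oplus(W'\otimes\mathcal O).$$

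On the generic fiber, the tautological maps $\mathcal O(-1)\to(U_K/Kv_i)\otimes\mathcal O$ add up to a map
$$K^r\otimes\mathcal O(-1)\longrightarrow P\otimes\mathcal O .\tag{3.3}$$
Away from the points $[v_1],\dots,[v_r]$ it embeds a Lagrangian subbundle. The first map of (3.2) factors through (3.3) by means of $(p_i):H\otimes K\to K^r$, so the latter is injective. The image of (3.3) is isotropic and contains the image of the first map of (3.2). Hence it lies in the kernel of the second map.

Dividing by $H\otimes\mathcal O(-1)$, we obtain a map $\mathcal O(-1)^m\to\mathcal E_K$ that embeds a Lagrangian subbundle away from the points $[v_i]$. Its $m$-th exterior power, multiplied by a suitable power of $t$, is a section
$$\sigma\in H^0\big(X,(\wedge^m\mathcal E)(m)\big)$$
whose restriction $\sigma_0$ to the special fiber is not zero. The bundle of Lagrangian Grassmannians of $\mathcal E$ is closed in $\mathbb P(\wedge^m\mathcal E)$, and $X$ is integral. Therefore $\sigma$ is the Plücker vector of a Lagrangian subbundle $\mathcal L\subset\mathcal E$ on the whole open set where $\sigma\ne0$.

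By Corollary 1.3, the component of $\sigma_0$ in $H^0(E(m))\otimes\wedge^{m-1}W'$ has the form $s\otimes\tau$ with $\tau\in S_{j-2}\otimes\wedge^{m-1}W'$. Lemma 2.2, applied at the generic point of the special fiber, gives
$$\sigma_0=s\otimes\tau,\qquad\tau\ne0 .\tag{3.4}$$
It also shows that $\tau$ is the Plücker vector of a Lagrangian subbundle $\mathcal L'\subset W'\otimes\mathcal O$ on the open set where $\tau\neq0$.

**Claim 2.** *Every point $z\in\Gamma$ with $\tau(z)\ne0$ is the specialization at $t=0$ of one of the points $[v_i]$.*

*Proof of Claim 2.* Suppose not. On the generic fiber, $\sigma$ can vanish only at the points $[v_i]$, and their closures miss $z$. By (3.4), the point $z$ is an isolated zero of $\sigma_0$. Hence $\sigma$ vanishes nowhere on the punctured spectrum of $A=\mathcal O_{X,z}$. So Lemma 2.3 applies to $F=\mathcal E_z$ and $\mathcal L$, with $B=\mathcal O_{\mathbb P^2,z}$.

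By (3.4) we have $M=Bs\oplus\mathcal L'_z$. The map $F/tF\to M^*$ is the direct sum of
$$E_z\to(Bs)^*\simeq B\qquad\text{and}\qquad W'\otimes B\to(\mathcal L'_z)^* .$$
The second map is onto, because $\mathcal L'$ is a subbundle at $z$. The image of the first map is the ideal of the zero scheme of $s$. By Lemma 1.2 this is the maximal ideal of $B$. So the cokernel has length $1$, which contradicts Lemma 2.3. $\square$

Some coordinate of $\tau$ is a nonzero form of degree $j-2$. By $(G_2)$, the section $\tau$ therefore vanishes at no more than $\binom j2-1$ points of $\Gamma$. Each $[v_i]$ has exactly one specialization, so Claim 2 yields
$$n+2j-2=r\ \ge\ N-\tbinom j2+1=n+\tbinom{j+1}2+1 .$$
This says that $j^2-3j+6\le0$, which is false for every $j$. Hence $\underline{\operatorname{srk}}\,T\ge n+2j-1$. Together with Lemma 1.1, this proves part (2).

**II. The bound $\underline{\operatorname{rk}}\,T\ge n+2$.**

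Assume that $T$ is the reduction of a tensor $T_t=\sum_{i=1}^{n+1}p_i\otimes q_i\otimes v_i$ with coefficients in $R$, where the factors are defined over $K$ and all $v_i\ne0$. Define $(P,\omega)$ by (3.1) with $r=n+1$, and define $\iota_p$ and $\iota_q$ as before. Then
$$\Omega_{T_t}=\omega(\iota_p\,\cdot\,,\iota_q\,\cdot\,).$$

The reduction of this form has rank $2n+2=\dim P$. So the images $\Lambda_p$ and $\Lambda_q$ of $U\otimes H\otimes R$ are lattices in $P$, they are dual to each other, and both reduce to $W_T$. The maps $\iota_p$ and $\iota_q$ now give a complex
$$H\otimes\mathcal O_X(-1)\longrightarrow\Lambda_p\otimes\mathcal O_X=\Lambda_q^*\otimes\mathcal O_X\longrightarrow H^*\otimes\mathcal O_X(1)$$
with special fiber (1.1). It is a monad, and its cohomology $\mathcal E$ has special fiber $E$.

On the generic fiber, (3.3) is an injective map of sheaves. Its image contains the image of the first map and lies in the kernel of the second. We get a nonzero map $\mathcal O(-1)\to\mathcal E_K$. After multiplication by a power of $t$, it reduces to a nonzero section of $E(1)$. Since $j\ge2$, this contradicts Corollary 1.3.

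**III. The case $j=2$.**

Here the construction of §1 applies to every $n\ge11$. Lemma 1.1 gives $\operatorname{rk}T\le n+2$ and $\operatorname{srk}T\le n+3$. Step II gives $\underline{\operatorname{rk}}\,T\ge n+2$, and step I gives $\underline{\operatorname{srk}}\,T\ge n+3$. This proves part (1). $\square$
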